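# The triangulated Auslander correspondence by inverting one homology class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanihara proved that a basic algebra $A$ over a perfect field is the Auslander algebra of a finite triangulated category if and only if it is twisted 3-periodic. We give a short proof that uses no bimodule resolution and verifies no axiom of triangulated categories. The noncommutative Koszul complex $R$ of a minimal set of relations of $A$ has a skew polynomial ring $A[\iota]$ as its homology. The dg $R$-modules on which $\iota$ acts invertibly, with degreewise finite-dimensional homology, form a triangulated category equivalent to $\operatorname{proj}A$. This category is algebraic, so the proof also gives Muro's existence theorem for enhancements. The same construction and an elementary path argument give Hanihara's second main theorem, on $[1]$-finite categories.

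## 1. Introduction

Let $k$ be a field. Categories, functors and automorphisms are $k$-linear, and modules are right modules unless stated otherwise. In Theorems 1 and 2, triangulated categories are Hom-finite and idempotent complete. A triangulated category is *algebraic* if it is equivalent to the stable category of a Frobenius category.

As in [H, §1], a finite-dimensional algebra $A$ is *twisted 3-periodic* if it is self-injective and $\Omega^3\cong(-)_\alpha$ on $\underline{\operatorname{mod}}\,A$ for some automorphism $\alpha$.

**Theorem 1** ([H, Theorem 1.2]; condition (3) is due to Muro [M]). *Let $k$ be perfect and let $A$ be a basic finite-dimensional algebra. The following are equivalent.*

1. *$A$ is the endomorphism algebra of an additive generator of a triangulated category.*
2. *$A$ is twisted 3-periodic.*
3. *$A$ is the endomorphism algebra of an additive generator of an algebraic triangulated category.*

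A triangulated category $\mathcal T$ is *$[1]$-finite* if $\mathcal T=\operatorname{add}\{M[n]:n\in\mathbb Z\}$ for some $M$ and, for all $X,Y$, we have $\operatorname{Hom}(X,Y[n])=0$ for almost all $n$. Its *$[1]$-Auslander algebra* is $\bigoplus_n\operatorname{Hom}(M,M[n])$.

A finite-dimensional $\mathbb Z$-graded algebra is *$(-1)$-twisted 3-periodic* if it is self-injective and $\Omega^3\cong(-)_\alpha(-1)$ on its graded stable category, for a graded automorphism $\alpha$ with $P_\alpha\cong P$ for all graded projectives $P$. A *graded Morita equivalence* is an equivalence of graded module categories commuting with the degree shifts.

**Theorem 2** ([H, Theorem 1.3]). *Let $k$ be algebraically closed. There are bijections between:*

1. *algebraic $[1]$-finite triangulated categories, up to triangle equivalence;*
2. *$(-1)$-twisted 3-periodic graded algebras, up to graded Morita equivalence;*
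3. *finite disjoint unions of Dynkin diagrams of types A, D, E.*

*A category is sent to its $[1]$-Auslander algebra and to the tree type of its Auslander–Reiten quiver. The inverse maps are $C\mapsto\operatorname{proj}^{\mathbb Z}C$, with suspension $(1)$, and $Q\mapsto$ the additive hull of the mesh category $k(\mathbb ZQ)$, that is, $D^b(\operatorname{mod}kQ)$.*

### Earlier proofs

The difficulty in Theorem 1 is to construct a triangulation. I know of three routes.

* **Hanihara** [H] first extends a theorem of Green–Snashall–Solberg [GSS] to obtain a twisted periodic bimodule resolution of $A$. He then applies Amiot's theorem [A, Theorem 8.1], whose proof defines a class of triangles and verifies the axioms. Lin [L] reproved and generalized Amiot's theorem. The octahedral axiom is a real issue here, since it can fail for a pretriangulation of $\operatorname{proj}A$ [CLLZ].
* **Muro** [M] constructs an enhancement from the bimodule periodicity, using Hochschild cohomology and $A_\infty$-obstruction theory. Jasso–Muro [JM] extend this to higher periods.
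* **Tomonaga** [T] obtains finite triangulated categories as dg quotients from deformed derived mesh algebras. The dg algebra used below is of this kind. His route passes through Koszul duality, a Frobenius criterion for Yoneda algebras, a dg Auslander correspondence and a fundamental domain theorem.

The proof of Theorem 2 in [H] additionally uses the Xiao–Zhu classification of Auslander–Reiten quivers [XZ], Riedtmann's standardness theorem [R], and a uniqueness theorem for algebraic triangulations.

### What is new

The theorems are known, and the contribution is their proof. We identify $\operatorname{proj}A$ with an explicit thick subcategory of a derived category. All the axioms, and algebraicity, are then inherited. The identification rests on a single long exact sequence, (3) below, and uses periodicity only for the simple modules. None of the results listed above is used.

Besides elementary module theory, the proof of Theorem 1 needs only:

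* the Wedderburn–Malcev theorem: over a perfect field, $A=S\oplus\operatorname{rad}A$ for a separable subalgebra $S$;
* the basic formalism of the derived category $D(R)$ of a dg algebra [K, BN], namely derived tensor products, sequential homotopy colimits, splitting of idempotents, and the fact that its full triangulated subcategories are algebraic.

For Theorem 2, a short argument with sectional paths produces a tilting object directly.

Several ingredients have precedents. Our dg algebra is a completed Shafarevich complex. Over a free algebra, the homology of such a complex is generated in degrees 0 and 1 by a theorem of Golod [G]. For Dynkin preprojective algebras, Hermes [He] computed this homology to be a skew polynomial ring. Length functions on Auslander–Reiten triangles appear in [XZ], and Krause [Kr, §5] obtains a tilting object under the assumption that the Auslander–Reiten quiver has no oriented cycles.

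## 2. From triangles to periodicity

The implication (3)⇒(1) of Theorem 1 is trivial. The implication (1)⇒(2) is the classical argument of Freyd and Heller, which we recall.

Identify the triangulated category with $\operatorname{proj}A$. Its suspension $\Sigma$ extends to an exact autoequivalence of $\operatorname{mod}A$. Since $A$ is basic, $\Sigma^{-1}A\cong A$, so $\Sigma^{-1}\cong(-)_\alpha$ for an automorphism $\alpha$.

Complete a projective presentation $P_1\to P_0$ of a module $N$ to a triangle $P_2\to P_1\to P_0\to\Sigma P_2$. Its long exact sequence gives an exact sequence
$$0\to\Sigma^{-1}N\to P_2\to P_1\to P_0\to N\to0. \tag{1}$$
Applying $\operatorname{Hom}(-,A)$ to the triangle shows that $\operatorname{Ext}^1(N,A)=0$. Thus $A$ is self-injective.

A homomorphism $f:N\to N'$ lifts to the presentations and then extends to the triangles. The induced map on the left-hand terms of (1) is $\Sigma^{-1}f$. Hence $\Omega^3\cong\Sigma^{-1}\cong(-)_\alpha$ on the stable category. ∎

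## 3. From periodicity to triangles

We prove (2)⇒(3). If $A_0$ is semisimple, then $\operatorname{proj}A_0$ is the stable module category of $A_0[t]/(t^2)$. We may therefore discard the simple blocks of $A$. As $A$ is self-injective, no simple module is then projective, and (2) implies:

> (∗) $\Omega^3$ permutes the isomorphism classes of simple right modules, and also those of simple left modules.

The assertion on the left follows from that on the right by $k$-duality, which exchanges $\Omega$ and $\Omega^{-1}$.

Write $A=S\oplus J$, where $J$ is the radical and $S$ is a separable subalgebra. All $S$-bimodules are semisimple. Unadorned tensor products are over $S$. Complexes are graded homologically, so $X[1]_n=X_{n-1}$.

### 3.1. The dg algebra

Choose an $S$-bimodule $W$ with $J=W\oplus J^2$, and put
$$F=\prod_{j\ge0}W^{\otimes j},\qquad F_{\ge r}=\prod_{j\ge r}W^{\otimes j}.$$
The natural surjection $F\to A$ has a kernel $K$ with $F_{\ge r}\subseteq K\subseteq F_{\ge2}$ for some $r$. Choose an $S$-bimodule $V$ of minimal relations:
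$$K=V\oplus(WK+KW).$$
It is finite-dimensional, because $KW\supseteq F_{\ge r+1}$.

The left module $J=F_{\ge1}/K$ has projective cover $A\otimes W=F_{\ge1}/KW$. The kernel of this cover is $K/KW$, whose top is $V$. So the minimal projective resolution of the left module $S$ begins
$$0\to Z\to A\otimes V\xrightarrow{\ \partial\ }A\otimes W\to A\to S\to0, \tag{2}$$
where $\partial$ is induced by $V\subseteq F_{\ge1}=F\otimes W$.

The maps in (2) are also right $S$-linear. By (∗), $\dim Z=\dim S$, and $Ze=\Omega^3(Se)\neq0$ for each primitive idempotent $e\in S$. Since $S$ is a product of division algebras, it follows that **$Z\cong S$ as a right $S$-module**.

Let $sV$ be a copy of $V$ in degree 1, and place $W$ in degree 0. Define
$$R=\widehat T_S(W\oplus sV),\qquad d(S)=d(W)=0,\qquad d(sv)=v.$$
The tensor algebra is completed with respect to word length in each degree, and $d$ is extended as a continuous derivation. In particular $R_0=F$.

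We have $H_0(R)=A$. Indeed, $dR_1\subseteq K$, since the ideal $K$ contains $V$ and $F_{\ge r}$. Conversely, iterating $K=V+WK+KW$ writes any $x\in K$ as
$$x=d(y_1+\dots+y_j)+x_j,\qquad x_j\in\sum_{a+b=j}W^aKW^b,$$
with $y_i\in R_1$ of word length $i$. Hence $x=d(\sum_i y_i)$.

### 3.2. One exact sequence

Let $\mathfrak m$ be the kernel of $R\to S$. Sorting words by their last letter gives an exact sequence of left dg $R$-modules
$$0\to R\otimes W\to\mathfrak m\to R\otimes sV\to0,$$
which splits if we forget the differentials. The outer terms are summands of shifted free modules, so $-\otimes_R\mathfrak m$ computes the derived tensor product.

For a right dg $R$-module $X$ we obtain an exact sequence
$$H_{n+1}X\otimes W\to H_{n+1}(X\otimes_R\mathfrak m)\xrightarrow{\ \delta\ }H_nX\otimes V\to H_nX\otimes W\to H_n(X\otimes_R\mathfrak m). \tag{3}$$
Since $d(sv)=v$, the third map is $H_nX\otimes_A\partial$, up to sign.

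**Lemma 3.** *If the map $H_n(X\otimes_R\mathfrak m)\to H_nX$ induced by multiplication is injective, then $H_nX$ is a projective $A$-module.*

*Proof.* By (3) and the hypothesis, $H_nX\otimes V\to H_nX\otimes W\to H_nX$ is exact. By (2), this says that $\operatorname{Tor}_1^A(H_nX,S)=0$. The kernel of a projective cover of $H_nX$ therefore has zero top, so it vanishes. No finiteness is needed, as $J$ is nilpotent. ∎

Write $H_n=H_n(R)$.

**Lemma 4.** *There is a class $\iota\in H_1$ such that left and right multiplication by $\iota$ are both bijections $H_n\to H_{n+1}$ for every $n\ge0$.*

*Proof.* As complexes, $R=S\oplus\mathfrak m$. Lemma 3, applied to $X=R$, shows that every $H_n$ is a projective right $A$-module. Moreover $H_{n+1}(\mathfrak m)=H_{n+1}$ for $n\geq 0$. So (2) and (3) give isomorphisms of right $S$-modules
$$\delta:\ H_{n+1}/H_{n+1}J\xrightarrow{\ \sim\ }H_n\otimes_AZ\qquad(n\ge0). \tag{4}$$

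For $n=0$ this says that the projective module $H_1$ has top $Z\cong S$. Thus $H_1$ is free of rank one as a right module. Let $\iota$ be a basis.

Both (∗) and the definition of $R$ are left–right symmetric, so $H_1$ is also free of rank one as a left module. If $a\iota=0$, then $aH_1=a\iota A=0$, and so $a=0$. By dimension, $\iota$ is a left basis as well.

The map $\delta$ comes from a map of left dg modules. Hence $\delta(hh')=h\,\delta(h')$ for $h\in H_n$ and $h'\in H_1$. By (4) for $0$ and for $n$, the multiplication map
$$H_n\otimes_AH_1\to H_{n+1}$$
becomes bijective after applying $-\otimes_AS$. Its target is projective, so it is bijective by Nakayama's lemma. By induction, $\iota^n$ is a basis of $H_n$ on both sides. ∎

For example, if $A=k[x]/(x^2)$, then $R=k\langle\!\langle x,t\rangle\!\rangle$ with $dt=x^2$, and $\iota=[xt-tx]$.

### 3.3. The triangulated category

Let $\mathcal T\subseteq D(R)$ be the full subcategory of dg modules $X$ such that, for every $n\in\mathbb Z$,
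$$\dim H_nX<\infty\qquad\text{and}\qquad H_nX\xrightarrow{\ \cdot\iota\ }H_{n+1}X\ \text{ is bijective}.$$
By the five lemma, $\mathcal T$ is a thick subcategory. It is therefore an algebraic triangulated category. The next proposition completes the proof of Theorem 1.

**Proposition 5.** *The functor $H_0$ is an equivalence $\mathcal T\to\operatorname{proj}A$.*

*Proof.* Let $z\in R_1$ be a cycle representing $\iota$.

*The values are projective.* By Lemma 4, the cone of right multiplication by $z$ on $R$ is quasi-isomorphic to $A$ as a left dg module. Thus $X\otimes^L_RA$ is the cone of right multiplication by $z$ on $X$, which is acyclic for $X\in\mathcal T$. Hence
$$X\otimes_R^LS\cong(X\otimes_R^LA)\otimes_A^LS=0.$$
So $X\otimes_R\mathfrak m\to X$ is a quasi-isomorphism, and $H_0X$ is projective by Lemma 3.

*The functor is representable.* Let
$$B=\operatorname{hocolim}\bigl(R\xrightarrow{z\cdot}R[-1]\xrightarrow{z\cdot}R[-2]\to\cdots\bigr).$$
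Then $H_nB=\varinjlim_jH_{n+j}$, with transition maps given by left multiplication by $\iota$. By Lemma 4, $B\in\mathcal T$, and $R\to B$ induces an isomorphism $A\cong H_0B$.

For $X\in\mathcal T$, consider the inverse system $\operatorname{Hom}(R[-j],X)=H_{-j}X$. Its transition maps are right multiplication by $\iota$, so they are bijective. The same holds with $X[-1]$ in place of $X$. The Milnor sequence of the homotopy colimit therefore has no $\varprojlim^1$ term, and it gives
$$\operatorname{Hom}(B,X)\xrightarrow{\ \sim\ }H_0X=\operatorname{Hom}_A(H_0B,H_0X). \tag{5}$$

*Conclusion.* Idempotents split in $D(R)$, so (5) shows that $H_0:\operatorname{add}B\to\operatorname{proj}A$ is an equivalence. Given $X\in\mathcal T$, choose $B'\in\operatorname{add}B$ and an isomorphism $H_0B'\cong H_0X$. By (5) it is induced by a morphism $B'\to X$. Since $\iota$ acts bijectively on both sides, this morphism is bijective on every $H_n$. Thus $X\cong B'$, and $\mathcal T=\operatorname{add}B$. ∎

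## 4. Proof of Theorem 2

Now let $k$ be algebraically closed. We use the following standard results.

* **Graded algebras** [GG]. The radical of a finite-dimensional $\mathbb Z$-graded algebra is homogeneous. Indecomposable finite-dimensional graded modules remain indecomposable when the grading is forgotten, and two become isomorphic only if they differ by a shift.
* **Auslander–Reiten triangles** [RV, §I.2]. A Hom-finite Krull–Schmidt triangulated category with a Serre functor $\nu$ has Auslander–Reiten (AR) triangles, with $\tau=\nu[-1]$.
* **Tilting** [K, §4.3]. Suppose that an idempotent complete algebraic triangulated category equals $\operatorname{thick}G$, with $\operatorname{Hom}(G,G[n])=0$ for $n\ne0$. Then it is triangle equivalent to $K^b(\operatorname{proj}\operatorname{End}G)$. Such a $G$ is called *tilting*.
* **Gabriel's theorem** [ARS]. A basic hereditary finite-dimensional algebra is a path algebra $kQ$. It is representation-finite exactly when $Q$ is a union of ADE quivers.
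* **Derived categories of Dynkin quivers** [Ha, §I.5]. For such $Q$, the indecomposables of $D^b(\operatorname{mod}kQ)$ are shifts of modules and form the mesh category $k(\mathbb ZQ)$. The AR quiver is $\mathbb ZQ$. Up to triangle equivalence, the category depends only on the underlying graph of $Q$.

Let $\mathcal T$ be $[1]$-finite, with generator $M$ and $[1]$-Auslander algebra $C$. By Yoneda's lemma, $X\mapsto\bigoplus_n\operatorname{Hom}(M,X[n])$ is an equivalence $\mathcal T\to\operatorname{proj}^{\mathbb Z}C$ carrying $[1]$ to $(1)$. In particular, the graded Morita class of $C$ is independent of $M$.

The argument of §2, applied to graded modules, shows that $C$ is self-injective and $\Omega^3\cong(-1)$. So $C$ is $(-1)$-twisted 3-periodic. Its Nakayama functor is a Serre functor on $\mathcal T$.

### 4.1. A tilting object

**Proposition 6.** *The category $\mathcal T$ has a tilting object with hereditary endomorphism algebra.*

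*Proof.* We work in the AR quiver, whose vertices are the isomorphism classes of indecomposables. Write the AR triangles as
$$\tau X\to E_X\to X\to\tau X[1].$$
There is an arrow $Y\to X$ if and only if $Y$ is a summand of $E_X$, if and only if there is an arrow $\tau X\to Y$. So the quiver is locally finite. Since $\operatorname{rad}C$ is nilpotent, a nonzero morphism between indecomposables yields a path, possibly of length zero.

A path $X_0\to\dots\to X_m$ has a *hook* at $i$ if $X_{i-1}=\tau X_{i+1}$. It is *sectional* if it has no hook.

**Step 1: sectional paths have bounded length.** Put $\ell(X)=\sum_n\dim\operatorname{Hom}(M,X[n])$. This function is shift-invariant, so it is bounded on the vertices. The last map of an AR triangle is nonzero, so $\ell(E_X)<\ell(X)+\ell(\tau X)$.

In a sectional path, $X_{i-1}$ and $\tau X_{i+1}$ are distinct summands of $E_{X_i}$. Therefore
$$\ell(X_{i-1})-\ell(\tau X_i)<\ell(X_i)-\ell(\tau X_{i+1}).$$
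These integers increase strictly within a fixed finite range, which proves the claim.

Let $\le$ be the preorder generated by the arrows and the relations $\tau X\le X$. It is preserved by $\tau^{\pm1}$, and the AR triangle gives
$$X[-1]\le\tau X\le X. \tag{6}$$
By $[1]$-finiteness, the shifts of a vertex are pairwise distinct.

**Step 2: $X\not\le\tau X$ for every vertex $X$.** If $E_X=0$, then $\tau X=X[-1]$ and no arrow meets a shift of $X$. The vertices $\ge X$ are then the $X[n]$ with $n\ge0$, and the claim follows.

Consider now the vertices with $E_X\ne0$. This set is closed under $\tau^{\pm1}$ and under following arrows. Within it there are paths $\tau X\to\cdot\to X$, so $X\le Y$ means that there is a path from $X$ to $Y$.

No such $X$ is $\tau$-periodic. Indeed, for $Y\ge X$, take a shortest path from the $\tau$-orbit of $X$ to $Y$. It is sectional: given a hook at $i$, we could replace $X_0\to\dots\to X_{i+1}$ by the shorter path $\tau^{-1}X_0\to\dots\to\tau^{-1}X_{i-1}$. If the orbit were finite, Step 1 would leave only finitely many $Y\ge X$. But $X[n]\ge X$ for all $n\ge0$.

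If the claim fails, there is a path
$$Y_0\to\dots\to Y_m=\tau^nY_0,\qquad n\ge1,\quad E_{Y_0}\neq0.$$
Choose one with $m$ minimal, over all $Y_0$ and $n$. Non-periodicity gives $m\ge1$. Extend the path indefinitely by $Y_{i+m}=\tau^nY_i$. By Step 1 it has a hook, and after reindexing we may assume $Y_0=\tau Y_2$. If $m=1$, then $Y_0=\tau^{2n+1}Y_0$, which is impossible. If $m\ge2$, the path $Y_2\to\dots\to Y_m=\tau^{n+1}Y_2$ contradicts minimality.

**Step 3: a slice.** By (6), the equivalence relation generated by $\le$ has finitely many classes. Choose a base vertex in each. Let $U$ be the set of vertices $\ge$ some base vertex, and put
$$\Delta=\{Y\in U:\tau Y\notin U\}.$$
By construction,
$$X\not\le\tau Y\qquad\text{for }X,Y\in\Delta. \tag{7}$$

Every $\tau$-orbit meets $\Delta$. Indeed, an arrow $Y\to Y'$ gives an arrow $Y'\to\tau^{-1}Y$. So if $Y$ is in the class of the base vertex $X$, then $\tau^nY\le X\le\tau^{-n}Y$ for large $n$. Thus $\tau^{-n}Y\in U$, while $\tau^{n+1}Y\notin U$ by Step 2.

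A path from a vertex of $U$ to $Y\in\Delta$ is sectional, since a hook would give $X_{i-1}=\tau X_{i+1}\le\tau Y$. A base vertex with $E_X=0$ contributes only itself to $\Delta$. By Step 1, $\Delta$ is therefore finite and has no oriented cycles.

Let $Y'\to Y$ be an arrow with $Y\in\Delta$. If $Y'\in U$, then $Y'\in\Delta$, because $\tau Y'\le\tau Y$. Otherwise $\tau^{-1}Y'\in\Delta$, because there is an arrow $Y\to\tau^{-1}Y'$. So the AR triangle of $Y$ has the form
$$\tau Y\to E'\oplus\tau E''\to Y\to\tau Y[1], \tag{8}$$
where $E'$ is a sum of immediate predecessors of $Y$ in $\Delta$, and $E''$ is a sum of immediate successors of $Y$ in $\Delta$.

**Step 4: the object $G=\bigoplus_{Y\in\Delta}Y$.** Induction along $\Delta$ in each direction, using (8), gives $\operatorname{thick}G=\operatorname{thick}\tau G$. The same argument applies to every $\tau^n\Delta$. As $\Delta$ meets every orbit, $\operatorname{thick}G=\mathcal T$.

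Suppose $\operatorname{Hom}(X,Y[n])\neq0$ with $X,Y\in\Delta$. If $n<0$, then $X\le Y[n]\le\tau Y$ by (6). If $n>0$, Serre duality gives $\operatorname{Hom}(Y[n-1],\tau X)\ne0$, so $Y\le\tau X$. Both conclusions contradict (7). Hence $G$ is tilting.

Finally, (7) gives $\operatorname{Hom}(G,\tau G)=0$. Applying $\operatorname{Hom}(G,-)$ to (8) identifies the radical of the projective module $\operatorname{Hom}(G,Y)$ with the projective module $\operatorname{Hom}(G,E')$. So $\operatorname{End}G$ is hereditary. ∎

If $\mathcal T$ is algebraic, it follows that $\mathcal T\simeq D^b(\operatorname{mod}kQ)$ as triangulated categories. By $[1]$-finiteness $kQ$ is representation-finite, so $Q$ is a union of ADE quivers. Conversely, these derived categories are $[1]$-finite, and the underlying graph of $Q$ is the graph of $\tau$-orbits of $\mathbb ZQ$. This proves the bijection between (1) and (3).

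### 4.2. The bijection between (1) and (2)

*Injectivity.* A graded Morita equivalence of $[1]$-Auslander algebras gives a linear equivalence $\mathcal T\simeq\mathcal T'$ commuting with the suspensions. It also commutes with the Serre functors, hence with $\tau$. So the AR quivers are isomorphic as translation quivers, and the categories are triangle equivalent by §4.1.

*Surjectivity.* Let $C$ be as in (2). We show that $\operatorname{proj}^{\mathbb Z}C$ has an algebraic triangulation with suspension isomorphic to $(1)$. Its $[1]$-Auslander algebra is then graded Morita equivalent to $C$, and injectivity shows that such a triangulation is unique up to equivalence.

We use only that $C$ is self-injective and that $\Omega^3L\cong L(-1)$ for every non-projective graded simple $L$. These conditions are invariant under graded Morita equivalence, and they pass to left modules by duality. We may thus assume that $C$ is basic, with $S=k\times\dots\times k\subseteq C_0$. A simple block contributes $\operatorname{proj}^{\mathbb Z}k\simeq D^b(\operatorname{mod}k)$, so we may assume there is none.

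Apply §3 to $A=C$, keeping the grading of $C$ as a second grading, called weight. Choose $W$ and $V$ homogeneous, complete separately in each weight, and use the derived category of weight-graded dg modules. All maps in (2)–(4) preserve weight.

Since $Z\cong S(-1)$, the class $\iota$ and the cycle $z$ can be chosen of weight 1. The object $B$ becomes $\operatorname{hocolim}_jR(j)[-j]$, and (5) holds for each $B(j)$. The proof of Proposition 5 then gives
$$\mathcal T=\operatorname{add}\{B(j):j\in\mathbb Z\}\simeq\operatorname{proj}^{\mathbb Z}C.$$

Let $\Sigma$ be the resulting suspension of $\operatorname{proj}^{\mathbb Z}C$. By the exact sequence (1), $\Sigma^{-1}L\cong\Omega^3L\cong L(-1)$ for all graded simples $L$. Taking projective covers gives $\Sigma P\cong P(1)$ for all $P$. So the category is $[1]$-finite, and by §4.1 its indecomposables form a mesh category $k(\mathbb ZQ)$ with $Q$ a forest.

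The functor $\Sigma^{-1}\circ(1)$ induces, up to isomorphism, an automorphism $\Phi$ of $k(\mathbb ZQ)$ fixing all objects. It remains to show that $\Phi\cong\mathrm{id}$; compare the last lemma of [H, §5].

As $Q$ is a forest, parallel paths in $\mathbb ZQ$ have equal length and there are no multiple arrows. Hence $\Phi(a)=c_aa$, with $c_a\in k^\times$, for each arrow $a$. The paths $\tau x\xrightarrow{b}y\xrightarrow{a}x$ satisfy only the mesh relation, which $\Phi$ preserves. So $c_ac_b$ has the same value $\mu_x$ on all of them. Put $\mu_x=1$ if there is no such path.

On one copy of the forest $Q$, choose scalars $\lambda_x\in k^\times$ with
$$c_a=\lambda_{\mathrm{target}(a)}/\lambda_{\mathrm{source}(a)}.$$
Extend them to $\mathbb ZQ$ by $\lambda_x=\mu_x\lambda_{\tau x}$. For a path $\tau x\xrightarrow{b}y\xrightarrow{a}x$, the displayed equation holds for $a$ exactly when it holds for $b$. It therefore holds for all arrows, and $\lambda$ is an isomorphism $\mathrm{id}\to\Phi$. This proves Theorem 2. ∎
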